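\documentclass[a4paper]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hi}{\mathbb H^2}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\HitR}{\mathbb H^2\times\mathbb R}
\newcommand{\HnR}{\mathbb H^n\times\mathbb R}
\newcommand{\Sm}{\mathbb S^m}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\title{The classification of convex translators in $\mathbb H^2\times\mathbb R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complete convex translators of the mean curvature flow in $\HitR$, with no assumption at infinity. Apart from the vertical planes, they are in natural bijection with the open, centrally symmetric, proper convex subsets of $\R^2$. In particular, the moduli space of strictly convex translators is the Banach--Mazur compactum of normed planes. The convex set is read from a renormalized asymptotic boundary, for which we solve the asymptotic Plateau problem. In every dimension, we show that the complete translators in $\HnR$ whose mean curvature is at least that of the parabolic bowl correspond bijectively to the possibly singular conformal metrics of nonnegative scalar curvature on $\partial_\infty\Hn$.
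\end{abstract}

\section{Introduction}

Convex translators model the type-II singularities of mean convex mean curvature flow \cite{HS}, and their classification is a central problem of the subject. In $\R^3$ it was completed through the work of Wang \cite{Wang}, Spruck and Xiao \cite{SX}, Bourni, Langford and Tinaglia \cite{BLT}, and Hoffman, Ilmanen, Mart\'in and White \cite{HIMW}. The list consists of the vertical planes, the tilted grim reapers, the $\Delta$-wings and the bowl, which is the only entire graph.

In $\HitR$, translators with a continuous symmetry are described in \cite{Bueno,BL,LP,LM}. They include the rotational bowl and the parabolic bowl. Bueno \cite[Theorem 5.2]{Bueno} proved that a one-ended translator which is $C^1$-asymptotic to the rotational bowl is a rotational bowl. Casteras, Heinonen, Holopainen and de Lira \cite{CHHL} solved an asymptotic Dirichlet problem for translators over Hadamard manifolds whose curvature tends to $-\infty$. Pipoli, dos Santos and Tinaglia \cite{PST} showed, under continuity hypotheses, that the vertical and horizontal asymptotic boundaries of a translator in $\HitR$ consist of vertical lines, vertical half-lines and geodesics. In this work we ask which data at infinity \emph{determine} a translator, and we use the answer to find all the convex ones.

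Fix a speed $c\ge1$. A \emph{translator} is a connected immersed hypersurface of $\HnR$, $n\geq 2$, without boundary, such that
\[
H=c\,\langle N,\partial_h\rangle ,
\]
where $h$ is the height, $N$ is a unit normal and $H$ is the sum of the principal curvatures. The usual case is $c=1$. The convention in which $H$ is the average of the principal curvatures corresponds to $c=n$. A translator is \emph{convex} (resp.\ \emph{strictly convex}) if its second fundamental form is semidefinite (resp.\ definite) at each point. Throughout the paper,
\[
m=n-1,\qquad k=\frac mc,\qquad H_0=\frac{m}{\sqrt{k^2+1}} .
\]
The number $H_0$ is the constant mean curvature of the parabolic bowl. It equals $1/\sqrt2$ when $n=2$ and $c=1$.

To state the main result, regard $\Hi$ as the upper half-plane and associate with $(z,h)\in\HitR$ the open ellipse
\[
E(z,h)=\{v\in\R^2:\ e^{h/c}\,|v_1-v_2z|^2<\operatorname{Im}z\}.
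\]
Every ellipse centered at the origin occurs exactly once. For $M\subset\HitR$, let
\[
K(M)=\bigcup_{(z,h)\in M}E(z,h).
\]

\begin{theorem}\label{main}
The map $M\mapsto K(M)$ is a bijection from the set of complete convex translators in $\HitR$, other than vertical planes, onto the set of nonempty open convex sets $K\subsetneq\R^2$ with $K=-K$. All these translators are entire graphs, and the following holds:
\begin{itemize}
\item strips correspond to parabolic bowls, and ellipses to rotational bowls;
\item $M$ is strictly convex if and only if $K(M)$ is bounded;
\item $M$ and $M'$ are congruent if and only if $K(M)$ and $K(M')$ are linearly equivalent.
\end{itemize}
Moreover, a complete translator in $\HitR$ which is not a vertical plane is convex if and only if $|H|\ge H_0$ everywhere.
\end{theorem}

Thus there is no convex analogue of the grim reapers or of the $\Delta$-wings, while the convex entire graphs form an infinite-dimensional family. Define the distance between two congruence classes of entire graphs as the infimum, over representatives, of the supremum of their vertical distance. Let $d_{BM}$ be the Banach--Mazur distance between normed planes.

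\begin{corollary}\label{BM}
The space of congruence classes of complete strictly convex translators in $\HitR$ is isometric to the Banach--Mazur compactum of normed planes, with the metric $c\log d_{BM}$. In particular, each such translator lies within vertical distance $\frac c2\log2$ of a rotational bowl, and this constant is sharp.
\end{corollary}

In the geodesic compactification used in \cite{PST}, all the translators of Corollary~\ref{BM} have the same asymptotic boundary, the corner $\partial_\infty\Hi\times\{+\infty\}$. We separate them by blowing up the corner to a cylinder $\Sm\times\R$, on which the vertical coordinate is the limit of $kh-r$, with $r$ the distance to a point of $\Hn$. See Section~\ref{compactification} for the definitions.

\begin{theorem}\label{plateau}
For every continuous function $f:\Sm\to\R$ there is exactly one properly immersed translator in $\HnR$ which spans the graph of $f$, and it is an entire graph. If $n=2$, a Jordan curve in $\mathbb S^1\times\R$ containing no vertical segment is spanned by a translator if and only if it is such a graph.
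\end{theorem}

The function $f$ is best viewed as the conformal metric $e^{-2f}g_{\Sm}$. The bijection in Theorem~\ref{main} comes from the following result, in which $f$ may be discontinuous and may take the value $-\infty$.

\begin{theorem}\label{alldim}
A complete translator in $\HnR$ with $|H|\ge H_0$ is an entire graph, and the limit $f(\theta)$ of $kh-r$ exists in $[-\infty,\infty)$ in every direction $\theta$. The map $M\mapsto e^{-2f}g_{\Sm}$ is a bijection from these translators onto the conformal metrics of nonnegative scalar curvature, in the sense of Definition~\ref{admissible}. Consequently, up to vertical translations, they are parametrized by the probability measures on $\Sm$.

Every complete convex translator in $\HnR$, other than a vertical hyperplane, belongs to this class.
\end{theorem}

For $n\ge3$ we do not determine which translators of this class are convex. For $n\geq4$ some of them are not; see the end of Section~\ref{trace}.

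Theorem~\ref{plateau} is modelled on the results of Nelli and Rosenberg \cite{NR} and of Sa Earp and Toubiana \cite{ST} for minimal surfaces, and its second part adapts the sliding argument of \cite{ST,PST}. Renormalized values at infinity were used for surfaces of constant mean curvature $1/2$ by Cartier and Hauswirth \cite{CH}. A relation between hypersurfaces of hyperbolic space and conformal metrics on the sphere goes back to Epstein; see \cite{EGM}. Our gradient estimate is a two-point maximum principle in the spirit of \cite{IL}. Convexity is proved by Rad\'o's nodal argument, which was applied to Euclidean translators in \cite{HIMW}.

Section~\ref{compactification} introduces the compactification and the class of boundary data. Sections~\ref{equation} and~\ref{barriers} contain the translator equation and the barriers. We prove Theorem~\ref{plateau} in Section~\ref{plateausection} and the bijection of Theorem~\ref{alldim} in Section~\ref{trace}. Convex translators are treated in Section~\ref{convex}.

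\section{Renormalized compactification of \texorpdfstring{$\HnR$}{Hn x R}}\label{compactification}

Fix $o\in\Hn$, let $(r,\theta)$ be polar coordinates about $o$, and let $\overline{\Hn}=\Hn\cup\Sm$ be the closed ball. The map $(z,h)\mapsto(z,kh-r(z))$ identifies $\HnR$ with the interior of $\overline{\Hn}\times\R$. A properly immersed hypersurface \textbf{spans} a set $\Gamma\subset\Sm\times\R$ if its closure in $\overline{\Hn}\times\R$ is compact and meets $\Sm\times\R$ exactly in $\Gamma$. A change of $o$ changes $r$ by a function which is continuous on $\overline{\Hn}$, so the construction does not depend on $o$.

By a \textbf{chart} we mean an isometry of $\Hn$ onto the half-space model $\{(x,y):x\in\R^m,\ y>0\}$. In a chart,
\[
2\cosh d\big((x,y),(x',y')\big)=\frac{|x-x'|^2+y^2+y'^2}{yy'},
\]
and therefore
\begin{equation}\label{busemann}
d\big((x,y),(x',y')\big)+\log y\longrightarrow\log\frac{|\xi-x'|^2+y'^2}{y'}\quad\text{as }(x,y)\to(\xi,0).
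\end{equation}
In particular, $r+\log y$ extends continuously to $\{y=0\}$. Call its boundary value $\ell$. We represent a function $f$ on $\Sm$ in the chart by
\[
F=f+\ell,\qquad\text{so that}\qquad e^{-2f}g_{\Sm}=4e^{-2F}|dx|^2 .
\]
If $\xi\in\Sm$ is the point at infinity of the chart, then $\ell(\theta)=-\log|\theta-\xi|^2$ up to a constant. As $\xi$ varies, the gradient of $\ell$ at a given point takes every value. Hence, if $f$ is differentiable at a point, there is a chart in which this point is $x=0$ and $DF(0)=0$.

Put $\kappa=1-m/2$. For $f$ of class $C^2$ we have the standard identity
\begin{equation}\label{J}
J[f]:=4e^{2f}\Big(\Delta_{\Sm}f+\kappa|\nabla f|^2+\frac m2\Big)=e^{2F}\big(\Delta F+\kappa|DF|^2\big).
\end{equation}
For $m\ge2$, the scalar curvature of $e^{-2f}g_{\Sm}$ is $\frac{m-1}2J[f]$. For $m=1$, \eqref{J} follows from the substitution $x=\tan(\theta/2)$.

Let $\Psi(t)=e^{\kappa t}/\kappa$ if $m\ne2$, and $\Psi(t)=t$ if $m=2$. This increasing function is extended to $t=-\infty$ by its limit. By \eqref{J},
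\begin{equation}\label{linearJ}
\Delta\Psi(F)=4e^{(\kappa-2)\ell}\Big(\Delta_{\Sm}\Psi(f)+\frac m2e^{\kappa f}\Big),
\end{equation}
and both sides have the sign of $J[f]$. Both sides are affine in $\Psi(f)$, so \eqref{linearJ} also holds for distributions.

\begin{definition}\label{admissible}
An upper semicontinuous function $f:\Sm\to[-\infty,\infty)$, $f\not\equiv-\infty$, is \textbf{admissible} if $\Psi(F)$ is subharmonic in every chart. We then say that $e^{-2f}g_{\Sm}$ has nonnegative scalar curvature. For $m=1$ the condition means that $e^{F/2}$ is convex in every chart.
\end{definition}

Two subharmonic functions which agree almost everywhere are equal, so the same is true of admissible functions. We need the following facts from potential theory.

\begin{lemma}\label{potential}
\begin{enumerate}
\item[(i)] The admissible functions are exactly the functions
\[
a+\frac1\kappa\log\int|\theta-\xi|^{2\kappa}d\mu(\xi)\ \ (m\neq2),\qquad a+\int\log|\theta-\xi|^2d\mu(\xi)\ \ (m=2),
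\]
where $a\in\R$ and the probability measure $\mu$ on $\Sm$ are uniquely determined. In particular, they are finite almost everywhere.
\item[(ii)] Every admissible function is the almost everywhere limit of smooth functions $f_j$ with $J[f_j]>0$.
\item[(iii)] A sequence of admissible functions with a common upper bound has a subsequence $f_j$ which converges almost everywhere to an upper semicontinuous $f_\infty:\Sm\to[-\infty,\infty)$, and such that for every continuous $\varphi>f_\infty$ we have $f_j\le\varphi$ for large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $f$ is admissible, the parenthesis in \eqref{linearJ} is a nonnegative measure. For $m\neq2$ it equals $(\Delta_{\Sm}+m\kappa/2)\Psi(f)$. This operator is invertible, and the kernel of its inverse is a positive multiple of $|\theta-\xi|^{2\kappa}/\kappa$. For $m=2$ the measure is $\Delta_{\Sm}f+1$. It has mass $4\pi$, and it determines $f$ up to a constant through the logarithmic kernel. Conversely, in a chart these kernels become $\Psi(\log|x-\xi|^2+\mathrm{const})$, or constants, so the displayed functions are admissible.

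(ii) Let $A_j$ be the convolution with a smooth, nonnegative, zonal approximate identity. Define $f_j$ by $\Psi(f_j)=(1-\frac1j)A_j\Psi(f)+\frac1j\Psi(0)$. For $f_j$, the parenthesis in \eqref{linearJ} is at least $m/(2j)$. Since $\Psi(f_j)\to\Psi(f)$ in $L^1$, a subsequence converges almost everywhere.

(iii) Apply the following theorem \cite[Theorem 4.1.9]{Hor} to $\Psi(F_j)$ in two charts covering $\Sm$. A sequence of subharmonic functions on $\R^m$, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence $v_j$ converging in $L^1_{loc}$ to a subharmonic function $v$. In the latter case, $\limsup_j\max_B(v_j-\phi)\le\max_B(v-\phi)$ for $B$ compact and $\phi$ continuous. When $m=1$, the functions $\Psi(F_j)$ are convex and nonnegative, and a subsequence converges locally uniformly.
\end{proof}

\section{The translator equation}\label{equation}

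The graph $h=u/k$ over a domain of $\Hn$ is a translator if and only if
\begin{equation}\label{eq}
Q[u]:=\Delta u-\frac{\Hess u(\nabla u,\nabla u)}{k^2+|\nabla u|^2}=m .
\end{equation}
We call such a function $u$ a \emph{solution}. Solutions are real analytic. With respect to the upward normal, the second fundamental form of the graph is $\Hess u/\sqrt{k^2+|\nabla u|^2}$, and $H=m/\sqrt{k^2+|\nabla u|^2}$. Thus $H\ge H_0$ if and only if $|\nabla u|\le1$. The parabolic bowls are the solutions given in some chart by $u=-\log y+\mathrm{const}$.

In a chart we always write
\[
U=u+\log y,\qquad \partial=y\,\partial_y .
\]
In the orthonormal frame $y\partial_{x_1},\dots,y\partial_{x_m},y\partial_y$ we have $\nabla u=(yD_xU,\partial U-1)$ and, for $i,j\le m$,
\begin{gather*}
(\Hess u)_{ij}=y^2U_{ij}+(1-\partial U)\delta_{ij},\\
(\Hess u)_{in}=y^2U_{iy}+yU_i,\qquad(\Hess u)_{nn}=\partial^2U .
\end{gather*}
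We use two consequences of these formulas. First, at a point where $D_xU=0$, equation \eqref{eq} reads
\begin{equation}\label{exact}
y^2\Delta_xU=m\,\partial U-\frac{k^2}{k^2+(1-\partial U)^2}\,\partial^2U .
\end{equation}
Second, put $[V]=y|DV|+y^2|D^2V|$, with Euclidean derivatives. Wherever $[V]\le1$,
\begin{equation}\label{linear}
Q[V-\log y]=m+\cL V+O([V]^2),\qquad \cL=y^2\Delta_x+\alpha(\partial^2-\beta\partial),
\end{equation}
where $\alpha=k^2/(k^2+1)$ and $\beta=m+c^2/m$. Note that $\beta\ge2$, with equality exactly when $n=2$ and $c=1$.

\subsection{Comparison principle and estimates}

For any two $C^2$ functions, $Q[u]-Q[v]=L(u-v)$, where $L$ is a linear elliptic operator without zeroth order term. Hence, if $Q[u]\ge Q[v]$ on a connected open set, $u-v$ cannot attain its maximum there unless it is constant. We refer to this as the comparison principle.

We use the following gradient estimates \cite[Lemma 2.3]{CHH}. Let $Q[u]=\sigma m$ on a ball $B$, with $\sigma\in[0,1]$. Then $|\nabla u|$ at the center is bounded in terms of the radius and of $\sup_B|u|$. If $u\in C^1(\overline B)$, then $\sup_B|\nabla u|$ is bounded in terms of these quantities and of $\max_{\partial B}|\nabla u|$. By interior elliptic estimates, a locally bounded sequence of solutions therefore has a subsequence which converges smoothly on compact sets.

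\begin{lemma}\label{ball}
The Dirichlet problem for \eqref{eq} on $B_R=\{r<R\}$ is solvable for all smooth boundary data.
\end{lemma}

\begin{proof}
Extend the data to a smooth function $\varphi$ on $\overline{B_R}$. The coefficient matrix of $Q$ has eigenvalues in $(0,1]$ and trace at least $m$, and $\Hess\cosh r=\cosh r\,\langle\cdot,\cdot\rangle$. So, for large $A$, the functions $\sigma\varphi\pm A(\cosh R-\cosh r)$ are upper and lower barriers for the problems $Q[u]=\sigma m$, $u|_{\partial B_R}=\sigma\varphi$, $\sigma\in[0,1]$. They bound $|u|$ in $B_R$ and $|\nabla u|$ on $\partial B_R$. This gives a uniform $C^1$ bound, and the Leray--Schauder theorem \cite[Theorem 13.8]{GT} applies.
\end{proof}

\section{Symmetric barriers}\label{barriers}

Let $\theta_0\in\Sm$ and $a\ge0$. Denote by $\omega$ the angle between $\theta$ and $\theta_0$, and by $p$ the point with polar coordinates $(a,\theta_0)$. Let $P_a$ be the open half-space on the side of $\theta_0$ whose boundary is orthogonal at $p$ to the ray from $o$ to $\theta_0$. Let $s$ be the distance to $\partial P_a$. Define
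\begin{align*}
S_a&=\log\big(1+\cosh d(p,\cdot)\big)+a+\log2&&\text{on }\Hn,\\
T_a&=\log\sinh s+m\log\tanh(s/2)+a+\log 2&&\text{on }P_a .
\end{align*}

\begin{lemma}\label{barrier}
\begin{enumerate}
\item[(i)] $Q[\log\cosh r]>m$.
\item[(ii)] $Q[S_a]\le m$, and $S_a-r$ extends continuously to $\overline{\Hn}$ with boundary values $\log\big(1+(e^{2a}-1)\sin^2(\omega/2)\big)$.
\item[(iii)] On $P_a$ we have $Q[T_a]>m$, $T_a\le r$ and $\cos\omega>\tanh a$. Moreover, $T_a\to-\infty$ at $\partial P_a$, and $T_a-r\to0$ at $\theta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t$ is the distance to a point or to a hyperplane, then
\[
Q[\phi(t)]=\frac{k^2\phi''}{k^2+\phi'^2}+\phi'\Delta t,
\]
with $\Delta t=m\coth t$ or $\Delta t=m\tanh t$ respectively. This gives (i) at once. With $t=d(p,\cdot)$ it gives $Q[S_a]\le(1+m\cosh t)/(1+\cosh t)\le m$.

For $T_a$, write $C=\cosh s$. Then $\phi'=(C+m)/\sinh s$ and $\phi''=-(1+mC)/\sinh^2s$. Since $k\le m$,
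\[
Q[T_a]-m=\frac{m^2}C-\frac{k^2(1+mC)}{k^2\sinh^2s+(C+m)^2}\ge\frac{m^2}{C}-\frac{m^2(1+mC)}{(m^2+1)C^2+2mC}>0 .
\]
The remaining assertions follow from
\begin{align*}
\cosh d(p,\cdot)&=\cosh a\cosh r-\sinh a\sinh r\cos\omega,\\
\sinh s&=\cosh a\sinh r\cos\omega-\sinh a\cosh r\le\sinh(r-a).\qedhere
\end{align*}
\end{proof}

\section{The asymptotic Plateau problem}\label{plateausection}

Theorem~\ref{plateau} is the combination of the two propositions of this section.

\begin{proposition}\label{dirichlet}
For every $f\in C(\Sm)$ there is an entire solution $u_f$ such that $u_f-r$ extends continuously to $\overline{\Hn}$ with boundary values $f$. The graph of $u_f/k$ is the only properly immersed translator spanning the graph of $f$.
\end{proposition}

\begin{proof}
Let $f_j\to f$ uniformly, with $f_j$ smooth, and let $u_j$ be the solution on $B_j$ with boundary values $j+f_j$. Comparison with $\log\cosh r-C$ and $S_0+C$ bounds $|u_j-r|$ independently of $j$. A subsequence converges to an entire solution $u_f$.

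Fix $\theta_0$ and $\varepsilon>0$. By Lemma~\ref{barrier}, if $a$ is large then, for all large $j$,
\[
u_j\le S_a+f(\theta_0)+\varepsilon\ \text{ on }\partial B_j,\qquad u_j\ge T_a+f(\theta_0)-\varepsilon\ \text{ on }\partial B_j\cap P_a .
\]
By comparison, these inequalities hold in $B_j$ and in $B_j\cap P_a$ respectively, and they pass to $u_f$. Since $S_a-r$ and $T_a-r$ tend to $0$ at $\theta_0$, and $\varepsilon$ is arbitrary, $u_f-r\to f(\theta_0)$ at $\theta_0$.

Let $M$ be any translator spanning the graph of $f$. The function $kh-u_f$ tends to $0$ along divergent sequences of $M$. If it is not identically zero, it attains a positive maximum or a negative minimum. Near each point where this value is attained, $M$ is the graph of a solution, so the function is locally constant there. It is then a nonzero constant on $M$, a contradiction. Hence $M$ is properly immersed in the graph of $u_f/k$, which is simply connected, and so $M$ coincides with it.
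\end{proof}

\begin{proposition}
Let $n=2$, and let $\Gamma\subset\mathbb S^1\times\R$ be a Jordan curve with no vertical segment. If a translator $M$ spans $\Gamma$, then $\Gamma$ is a graph over $\mathbb S^1$.
\end{proposition}

\begin{proof}
It suffices to show that the projection $\Gamma\to\mathbb S^1$ is locally injective. Indeed, it is then a covering, and the highest points of the fibers form a continuous section, so it has one sheet.

Arguing by contradiction, suppose it is not. Then the angular coordinate has a local extremum on $\Gamma$. Take a chart and the coordinates $(x,y,\tau)$, where $\tau=kh+\log y+\mathrm{const}$. They extend to $\{y=0\}$, and we can choose them so that the origin belongs to $\Gamma$ and $\Gamma\subset\{x\ge0\}$ near the origin.

For $p\in\Hi$ and $\Lambda>1$, let $\psi_p=d(p,\cdot)-\Lambda\tau^2$, where $d$ is the distance in $\Hi$. Consider the region $\{1\le d(p,\cdot)\le2,\ |\tau|\le\Lambda^{-2}\}$. The gradient and the Hessian of $\tau$ are bounded on $\HitR$. So in this region
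\[
|\nabla\psi_p-\nabla d(p,\cdot)|\le C/\Lambda,\qquad\Hess\psi_p\le C\langle\cdot,\cdot\rangle-2\Lambda\,d\tau^2,
\]
with $C$ independent of $p$ and $\Lambda$. For large $\Lambda$, the plane orthogonal to $\nabla\psi_p$ contains a unit vector close to $\partial_h$, on which $d\tau\ge k/2$. Since $|H|\le c$, at a critical point of $\psi_p|_M$ in the region we get $\Delta_M\psi_p\le C'-\Lambda k^2/2$. Fix $\Lambda$ so that this is negative. Then $\psi_p|_M$ has no local minimum in the region.

As $\Gamma$ has no vertical segment, there are $\tau_-<0<\tau_+$, arbitrarily small, with $(0,0,\tau_\pm)\notin\Gamma$. Take $|\tau_\pm|<\Lambda^{-2}$ small, then $\rho>0$ small, and set
\[
M'=M\cap\{|x|\le\rho,\ y\le\rho,\ \tau_-\le\tau\le\tau_+\}.
\]
This set does not meet $\{\tau=\tau_\pm\}$, and it does not accumulate at $\{x=-\rho/2,\ y=0\}$. Choose $(x_1,y_1,\tau_1)\in M'$ very close to the origin, and move $p=(t,y_1)$ from $t=-\rho/2$ to $t=x_1$. The compact sets $\{\psi_p\le1,\ \tau_-\le\tau\le\tau_+\}$ lie over the discs $\{d(p,\cdot)\le2\}$, so they stay in $\{|x|<\rho,\ y<\rho\}$. The first of them misses $M'$ and the last one meets it. At the first contact, $\psi_p|_M$ has a local minimum with value $1$. This point lies in the region above, a contradiction.
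\end{proof}

\section{The trace at infinity}\label{trace}

Let $\cU$ be the set of entire solutions with $|\nabla u|\le1$. If $M$ is a complete translator with $|H|\ge H_0$, its projection to $\Hn$ is a local diffeomorphism which shrinks lengths by at most a fixed factor. The projection is therefore a covering, and $M$ is an entire graph. So these translators are exactly the graphs of $u/k$ with $u\in\cU$.

For $u\in\cU$, the function $u(r,\theta)-r$ is nonincreasing in $r$. We call
\[
f(\theta)=\lim_{r\to\infty}\big(u(r,\theta)-r\big)\in[-\infty,\infty)
\]
the \textbf{trace} of $u$. By monotonicity, $u-r$ extended by $f$ is upper semicontinuous on $\overline{\Hn}$. Equivalently, in any chart, $U$ extended by $F$ is upper semicontinuous on $\{y\ge0\}$.

In the inequality $u(z)\le u(x,y)+d(z,(x,y))$, let $z$ tend to $(\xi,0)$ along the ray from $o$. By \eqref{busemann},
\begin{equation}\label{lower}
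F(\xi)\le U(x,y)+\log\Big(1+\frac{|x-\xi|^2}{y^2}\Big).
\end{equation}
In particular, $U(x,y)\ge F(x)$ and $F(x)=\lim_{y\to0}U(x,y)$. Thus $F$ does not depend on $o$.

For any real $a\ge\max f$, comparison gives $u\le S_0+a$. Since $S_0(o)=\log4$,
\begin{equation}\label{height}
\max f\le u(o)\le\max f+\log4 .
\end{equation}
In particular, $f\not\equiv-\infty$.

\begin{proposition}\label{necessary}
The trace of every $u\in\cU$ is admissible.
\end{proposition}

\begin{proof}
An upper semicontinuous function which is not subharmonic is touched from above, at a point where it is finite, by a smooth function with negative Laplacian. Suppose this happens to $\Psi(F)$. Then $F$ is finite at the contact point. For $m=1$ this holds because $\Psi(F)\geq0$, so at a zero of $\Psi(F)$ the test function would have a minimum. Composing with $\Psi^{-1}$, we find a smooth function $\varphi$ which touches $f$ locally from above at a point where $J[\varphi]<0$.

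Choose a chart in which this point is $x=0$ and $D(\varphi+\ell)(0)=0$, and add a constant to $u$ so that $F(0)=0$. By \eqref{J}, there are a quadratic form $q$ and a number $\delta>0$ with
\[
\Delta q\le-2\delta,\qquad F(x)\le q(x)-\delta|x|^2\quad\text{near }0 .
\]
We show that $U(0,y)<0$ for small $y$, which contradicts \eqref{lower}.

We work on the cylinder $\{|x|\le\rho,\ 0<y\le y_0\}$, where $y_0\le\rho$. Put $\eta=y/y_0$ and $V=q(x)+\psi(y)$, where
\[
\psi(y)=\begin{cases}\delta y^2\log\eta+\varepsilon(2\eta^2-\eta^3)&\text{if }\beta=2,\\[2pt] -\dfrac{\delta}{2\beta}\,y^2+\varepsilon\eta^\gamma&\text{if }\beta>2,\end{cases}
\]
and in the second case $2<\gamma<\min\{\beta,3\}$ is fixed. We have $\cL y^j=\alpha j(j-\beta)y^j$ for every $j$. When $\beta=2$, we also have $\alpha=1/2$ and $\cL(y^2\log y)=y^2$. Using $y(1+|\log\eta|)\le y_0$, we obtain in both cases
\[
\cL V\le-\delta y^2-c_0\varepsilon\eta^3,\qquad[V]\le C(\rho y+\varepsilon\eta^2),
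\]
with $c_0,C>0$ independent of $\rho,y_0,\varepsilon$. By \eqref{linear}, for small $\rho$ and $\varepsilon$,
\[
Q[V-\log y]-m\le-\delta y^2-c_0\varepsilon\eta^3+C'(\rho^2y^2+\varepsilon^2\eta^4)<0 ,
\]
whatever the value of $y_0\le\rho$. Fix such $\rho,\varepsilon>0$.

The function $U-q$ is upper semicontinuous. It is nonpositive on the base $\{|x|\le\rho,\ y=0\}$ and at most $-\delta\rho^2$ on the rim of the base. Hence, for small $y_0$, it is at most $\varepsilon/2$ on the top of the cylinder and at most $-\delta\rho^2/2$ on its side. On the other hand,
\[
\psi(0^+)=0,\qquad\psi\ge-\delta y_0^2,\qquad\psi(y_0)\ge\varepsilon-\delta y_0^2 .
\]
So, for small $y_0$, we have $U\le V$ on the whole boundary of the cylinder, and by comparison also inside. Therefore $U(0,y)\le\psi(y)$, which is negative for small $y$.
\end{proof}

The next proposition is the converse for smooth data.

\begin{proposition}\label{sufficient}
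If $f$ is smooth and $J[f]>0$, then $u_f\in\cU$.
\end{proposition}

\begin{proof}
Write $u=u_f$. Arguing by contradiction, assume that $u$ is not $1$-Lipschitz. Let $g(t)=\arctan\sinh t$, so that $0\le g<\pi/2$ for $t\geq0$, $g'=1/\cosh t$ and $g''=-g'\tanh t$. For small $\varepsilon\in(0,1)$, the function
\[
Z(z,w)=u(z)-u(w)-d(z,w)+\varepsilon g(d(z,w))
\]
satisfies $\sup Z>\varepsilon\pi/2$. Take a maximizing sequence converging to a pair $(z_0,w_0)\in\overline{\Hn}\times\overline{\Hn}$.

The point $w_0$ is not ideal. To see this, recall that $u-r$ is continuous on $\overline{\Hn}$ and that $r(z)-r(w)-d(z,w)\le0$. If $z_0=w_0$, this gives $\limsup Z\le\varepsilon\pi/2$ along the sequence. If $z_0\ne w_0$ and $w_0$ is ideal, the segments $[z,w]$ meet a fixed compact set. Then $d(z,w)\ge r(z)+r(w)-C$, and $Z\to-\infty$.

So $w_0\in\Hn$ and $z_0\ne w_0$. Choose a chart with $z_0=(0,y_1)$ and $w_0=(0,y_2)$, where $0\le y_1<y_2$. There are two cases to rule out.

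\smallskip\noindent\emph{Case 1: $y_1=0$.} By \eqref{busemann}, $Z$ extends continuously by
\[
Z\big((\xi,0),(x,y)\big)=F(\xi)-U(x,y)-\log\Big(1+\frac{|x-\xi|^2}{y^2}\Big)+\frac{\varepsilon\pi}2 ,
\]
and this function has a maximum at $\xi=x=0$, $y=y_2$. Hence $DF(0)=0$, $DU(w_0)=0$ and $\partial^2U(w_0)\ge0$. Varying $x=\xi$ and using \eqref{J}, we get $\Delta_xU(w_0)\ge\Delta F(0)>0$. This contradicts \eqref{exact}.

\smallskip\noindent\emph{Case 2: $y_1>0$.} The horizontal derivatives of $d$ vanish at $(z_0,w_0)$, so $D_xU=0$ at both points. For $y<y'$,
\[
Z\big((x,y),(x,y')\big)=U(x,y)-U(x,y')+\varepsilon g(\log y'-\log y).
\]
Put $t=\log(y_2/y_1)>0$ and $\lambda=\varepsilon g'(t)\in(0,1)$. Maximality in $y$ and in $y'$ gives
\[
\partial U(z_0)=\partial U(w_0)=\lambda,\qquad\partial^2U(z_0)\le\lambda\tanh t,\qquad\partial^2U(w_0)\ge-\lambda\tanh t .
\]
Since $k^2/(k^2+(1-\lambda)^2)<1\le m$, equation \eqref{exact} yields
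\[
y_1^2\Delta_xU(z_0)>m\lambda(1-\tanh t),\qquad y_2^2\Delta_xU(w_0)<m\lambda(1+\tanh t).
\]
But $y_2^2/y_1^2=(1+\tanh t)/(1-\tanh t)$. Hence $\Delta_xU(z_0)>\Delta_xU(w_0)$, which contradicts maximality in $x$.
\end{proof}

To pass to singular data we need the continuity of the trace.

\begin{lemma}\label{continuity}
If $u_j\in\cU$ converge locally uniformly to $u$, then a subsequence of their traces $f_j$ converges almost everywhere to the trace $f$ of $u$.
\end{lemma}

\begin{proof}
The $f_j$ are admissible and, by \eqref{height}, they have a common upper bound. Take the subsequence and the limit $f_\infty$ given by Lemma~\ref{potential}(iii). From $f_j(\theta)\le u_j(r,\theta)-r$ we get $f_\infty\le f$ almost everywhere.

Conversely, let $\varphi>f_\infty$ be continuous. For large $j$ we have $f_j\le\varphi$, and so $u_j\le u_\varphi$ by comparison. Hence $u\le u_\varphi$ and $f\le\varphi$. An upper semicontinuous function is the infimum of the continuous functions above it, so $f\le f_\infty$.
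\end{proof}

\begin{theorem}\label{bijection}
The trace is a bijection from $\cU$ onto the set of admissible functions.
\end{theorem}

\begin{proof}
Let $f$ be admissible, and take $f_j$ as in Lemma~\ref{potential}(ii). By Proposition~\ref{sufficient}, $u_j=u_{f_j}$ belongs to $\cU$. Along a subsequence, $u_j-u_j(o)$ converges to some $v\in\cU$, and $f_j-u_j(o)$ converges almost everywhere to the trace of $v$. This trace and $f$ are finite almost everywhere, so $u_j(o)$ tends to a finite number $a$. The trace of $v+a$ equals $f$ almost everywhere, and hence everywhere. This proves surjectivity.

Suppose now that $u,u'\in\cU$ have the same trace. Then they have the same trace with respect to every base point, so \eqref{height} gives $|u-u'|\le\log4$ on $\Hn$. Let $D=\sup(u-u')$, and choose isometries $\gamma_j$ of $\Hn$ with $(u-u')(\gamma_jo)\to D$. For each $j$, the functions
\[
u\circ\gamma_j-u(\gamma_jo)\qquad\text{and}\qquad u'\circ\gamma_j-u(\gamma_jo)
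\]
belong to $\cU$ and have the same trace. Along a subsequence they converge to $v,v'\in\cU$, which have the same trace by Lemma~\ref{continuity}. The difference $v-v'$ attains its maximum $D$ at $o$, so $v-v'\equiv D$. Comparing the traces gives $D=0$. Thus $u\le u'$, and by symmetry $u=u'$.
\end{proof}

Together with Lemma~\ref{potential}(i), this proves Theorem~\ref{alldim} except for its last sentence, which is Proposition~\ref{convexbound} below. Dirac masses correspond to parabolic bowls, and the uniform measure corresponds to a rotational bowl.

For $n\ge4$, a measure with two atoms gives a nonconvex translator. Place the atoms at $0$ and $\infty$ in a chart. Since $\kappa<0$, we have $F\le C+\min\{0,\log|x|^2\}$. Applying \eqref{height} with base point $(0,t)$ gives $u(0,t)\le C'-|\log t|$, which is impossible for a convex function.

\section{Convex translators}\label{convex}

We first show, in every dimension, that convexity implies the bound on the mean curvature.

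\begin{proposition}\label{convexbound}
A complete convex translator $M$ in $\HnR$ is either a vertical hyperplane or the graph of $u/k$ for some $u\in\cU$.
\end{proposition}

\begin{proof}
Let $A$ be the shape operator. Locally $\nabla H=-cA(\partial_h^\top)$, so convexity gives $|\nabla H|\le c|H|$. Hence $H$ vanishes either identically or nowhere. In the first case $M$ is totally geodesic and tangent to $\partial_h$, so it is a vertical hyperplane. Assume the second case. Then $M$ is locally the graph of a convex function.

\begin{claim}
$M$ is the graph of a convex function $h=u/k$ over a convex open set $\Omega\subset\Hn$, and $u\to+\infty$ at each point of $\partial\Omega\subset\Hn$.
\end{claim}

\begin{proof}
Fix a point of $M$, with projection $z_0$. Let $\Omega$ be the set of $z$ such that the segment $[z_0,z]$ lifts to $M$ starting from that point. This set is open and star-shaped, and the lifts define a solution $u$ on $\Omega$ with $\Hess u\ge0$.

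If a ray from $z_0$ leaves $\Omega$, then $u\to+\infty$ at the exit point. Otherwise, by convexity, the lift would have finite length, and it could be continued because $M$ is complete. Now let $z_j\in\Omega$ tend to $z\in\partial\Omega$. If $u(z_j)$ were bounded above, then $u$ would be bounded above on the segments $[z_0,z_j]$, hence on $[z_0,z]\cap\Omega$, which we have just excluded. So $u\to+\infty$ at $\partial\Omega$. The lift of $\Omega$ is therefore open and closed in $M$, and so it is all of $M$.

Finally, given $z_1,z_2\in\Omega$, move two points from $z_0$ to $z_1$ and to $z_2$ inside $\Omega$. The condition that the segment joining them lies in $\Omega$ is open. It is also closed, since on such a segment $u$ is bounded above by its values at the endpoints. Thus $\Omega$ is convex.
\end{proof}

Let $\delta(z)\in(0,\infty]$ be the distance from $z\in\Omega$ to $\partial\Omega$.

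\begin{claim}\label{coth}
$|\nabla u|\le\coth\delta$ on $\Omega$, where $\coth\infty=1$.
\end{claim}

\begin{proof}
Suppose this fails at a point, which we take as $o$. Then $\lambda=|\nabla u(o)|\tanh a>1$ for some $a<\delta(o)$. Let $\theta_0$ be the direction of $\nabla u(o)$. The set $P_a\cap\Omega$ is nonempty. On it, by convexity and Lemma~\ref{barrier}(iii), we have $u\ge u(o)+\lambda r$ and $T_a\le r$. So $u-T_a$ tends to $+\infty$ at infinity, and also at the boundary of $P_a\cap\Omega$. At its minimum we get $m=Q[u]\ge Q[T_a]>m$, a contradiction.
\end{proof}

It remains to show that $\Omega=\Hn$. Each principal curvature of $M$ is at most $H$. Along a unit speed geodesic of $\Omega$ this says that
\[
0\le h''\le c\,(1+h'^2),
\]
so $\arctan h'$ is $c$-Lipschitz. When the geodesic reaches $\partial\Omega$, we have $h'\to+\infty$. Put $d_0=\pi/(4c)$. It follows that $h'\ge1$ within distance $d_0$ of the exit point, and that an open segment in $\Omega$ with both endpoints on $\partial\Omega$ has length at least $4d_0$.

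Suppose there is a point of $\partial\Omega$, and let $B$ be the open ball of radius $d_0$ about it. A segment joining two points of $\partial\Omega$ either lies in $\partial\Omega$ or has its interior in $\Omega$. Inside $B$ the second possibility is excluded, so $\partial\Omega\cap B$ is convex. It has empty interior and it separates $B$. Hence it equals $\Pi\cap B$ for a hyperplane $\Pi$, and $\Omega\cap B$ is a half-ball. Repeating this argument at the points of $\Pi$, we see that $\Pi\subset\partial\Omega$ and that $\Omega$ contains a one-sided collar of $\Pi$ of width $d_0$.

In a plane orthogonal to $\Pi$, let $\sigma:\R\to\Omega$ be the unit speed curve at constant distance $d_0/2$ from $\Pi$. Its acceleration has length $\tanh(d_0/2)$ and points along the perpendicular towards $\Pi$. The derivative of $h$ in that direction is at least $1$. Therefore
\[
(h\circ\sigma)''=\Hess h(\sigma',\sigma')+\langle\nabla h,\nabla_{\sigma'}\sigma'\rangle\ge\tanh(d_0/2),
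\]
and $(h\circ\sigma)'$ is unbounded. But $\delta=d_0/2$ along $\sigma$, and this contradicts Claim~\ref{coth}. So $\Omega=\Hn$, and Claim~\ref{coth} gives $u\in\cU$.
\end{proof}

This completes the proof of Theorem~\ref{alldim}. From now on $n=2$, and we write $z=x+iy$ in a chart.

Let $w$ be a nonconstant analytic solution of a linear elliptic equation without zeroth order term on $\Hi$. At a critical point $z_0$, the leading Taylor term of $w-w(z_0)$ is, after a linear change of variables, a homogeneous harmonic polynomial of degree $j\ge2$. In particular, $z_0$ is an isolated zero of $\nabla w$, of index $1-j\ne0$. The following is a version of Rad\'o's lemma.

\begin{lemma}\label{rado}
Let $w$ be the difference of two entire solutions, and suppose that it extends continuously to a map $\overline{\Hi}\to(-\infty,+\infty]$. Assume that, in some chart, $w(\infty)>0$ and there are no real numbers $x_1<x_2<x_3$ with $w(x_1)<0$, $w(x_2)>0$ and $w(x_3)<0$. Then $w$ and $\nabla w$ have no common zero in $\Hi$.
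\end{lemma}

\begin{proof}
Suppose $z_0$ is a common zero. Since $w\not\equiv0$, there are four short segments issuing from $z_0$, in cyclic order, on which $w$ has alternating signs. Let $D_1,\dots,D_4$ be the components of $\{w\ne0\}\subset\Hi$ which contain them.

By the comparison principle, the maximum of $|w|$ on the closure of $D_i$ in $\overline{\Hi}$ is attained at an ideal point $\theta_i$. By continuity, $D_i$ contains all points of $\Hi$ near $\theta_i$. If $D_1=D_3$, a Jordan curve in $D_1\cup\{z_0\}$ would enclose $D_2$ or $D_4$, which are unbounded. So $D_1\ne D_3$, and likewise $D_2\ne D_4$.

We can therefore join $z_0$ to the points $\theta_i$ by four arcs which start along the segments and meet only at $z_0$. Hence $\theta_1,\dots,\theta_4$ are in cyclic order, and $w$ has alternating signs at them. This contradicts the hypothesis.
\end{proof}

\begin{proposition}\label{strict}
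Let $n=2$, and let $f$ be admissible, finite and continuous. Then $\Hess u_f$ is positive definite everywhere.
\end{proposition}

\begin{proof}
Write $u=u_f$. Since $u-r$ is bounded, $u$ tends to $+\infty$ at infinity and has a minimum.

\begin{claim}\label{slope}
$|\nabla u|<1$.
\end{claim}

\begin{proof}
Otherwise $|\nabla u|=1$ at some point. Choose a chart in which this point is $i$ and $\nabla u(i)=-\partial_y$, and add a constant so that $u(i)=0$. Then $U=u-(-\log y)$ is a difference of solutions which vanishes at $i$ together with its gradient. Its boundary values are $F$ on $\R$ and $+\infty$ at $\infty$. Since $e^{F/2}$ is convex, $\{F<0\}$ is an interval. This contradicts Lemma~\ref{rado}.
\end{proof}

\begin{claim}\label{shift}
In any chart, for $t>0$ and $|b|<1$, the function
\[
w(z)=u(e^tz)-u(z)-bt
\]
and its gradient have no common zero.
\end{claim}

\begin{proof}
The function $w$ is a difference of solutions, and it extends continuously to $\overline{\Hi}$. Since $r(e^tz)-r(z)\to t$ as $z\to\infty$, we have $w(\infty)=(1-b)t>0$. On $\R$,
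\[
w(x)=F(e^tx)-F(x)-(1+b)t .
\]
So $w(0)<0$, and for $x\ne0$ we have $w(x)=G(e^tx)-G(x)$, where $G(x)=F(x)-(1+b)\log|x|$. For each $\lambda\in\R$,
\[
\{G\le\lambda\}=\big\{e^{F/2}-e^{\lambda/2}|x|^{(1+b)/2}\le0\big\}.
\]
Because $0<(1+b)/2<1$, the function on the right is convex on each half-line. So this set meets each half-line in an interval.

Suppose that $0<x_2<x_3$ and $w(x_2)>0>w(x_3)$. Then
\[
\max\{G(e^tx_2),G(x_3)\}>\max\{G(x_2),G(e^tx_3)\}.
\]
This is impossible, since $e^tx_2$ and $x_3$ lie between $x_2$ and $e^tx_3$. In the same way, we cannot have $x_1<x_2<0$ with $w(x_1)<0<w(x_2)$. Thus Lemma~\ref{rado} applies.
\end{proof}

Arguing by contradiction, assume that $\Hess u$ has a nontrivial kernel at some point. Choose a chart in which the point is $i$ and the kernel contains $\partial_y$. The Killing field $X=x\partial_x+y\partial_y$ has unit length at $i$, and $\nabla X=0$ there. Hence $i$ is a critical point of the function $Xu$, and $|Xu(i)|<1$ by Claim~\ref{slope}.

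The function $Xu$ solves the linearization of \eqref{eq}, which has no zeroth order term. It is not constant, because $u(ie^s)\to+\infty$ as $s\to\pm\infty$. So there is a small closed disc about $i$ on which $|Xu|<1$, and on whose boundary $\nabla(Xu)$ does not vanish and has nonzero degree.

As $t\to0^+$, the functions $(u(e^tz)-u(z))/t$ converge to $Xu$ in $C^1$ on this disc. For small $t$, they therefore have a critical point in the disc, with critical value $b\in(-1,1)$. This contradicts Claim~\ref{shift}.

Thus $\Hess u$ is nondegenerate everywhere. It is positive definite at the minimum of $u$, and hence on all of $\Hi$.
\end{proof}

We now translate these results into the language of ellipses.

\begin{proof}[Proof of Theorem~\ref{main}]
For $z\in\Hi$ and $v\in\R^2$, put $|v|_z^2=|v_1-v_2z|^2/y$. For $A\in SL(2,\R)$, acting on $\Hi$ by M\"obius transformations, we have $|Av|_{Az}=|v|_z$. The reflection $v_1\mapsto-v_1$ corresponds to $z\mapsto-\bar z$, and homotheties of $\R^2$ correspond to vertical translations. Thus the action of $GL(2,\R)$ on the ellipses $E(z,h)$ gives exactly the isometries of $\HitR$ which preserve $\partial_h$.

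Identify $\partial_\infty\Hi$ with the set of lines $[v]$ of $\R^2$, where $[(\xi,1)]=\xi$. The formula
\begin{equation}\label{norm}
\|v\|=e^{f([v])/2}\,|v|_o
\end{equation}
identifies functions $f:\mathbb S^1\to[-\infty,\infty)$ with even, nonnegative functions on $\R^2$ which are homogeneous of degree one. In each chart, $\ell(\xi)=\log|(\xi,1)|_o^2$, and so $\|(\xi,1)\|=e^{F(\xi)/2}$. Every line of $\R^2$ not containing the origin is carried to $\{v_2=1\}$ by an element of $SL(2,\R)$. Hence $f$ is admissible if and only if $\|\cdot\|$ is convex and not identically zero, that is, a nonzero seminorm.

Let $u\in\cU$ have trace $f$, and let $M$ be the graph of $h=cu$. Inequality \eqref{lower} says that $F(\xi)\le u(z)+\log|(\xi,1)|_z^2$ for all $z$, and equality holds in the limit as $z=\xi+iy\to\xi$. This is true in every chart, so
\[
\|v\|=\inf_{z\in\Hi}e^{u(z)/2}|v|_z,\qquad\text{and hence}\qquad K(M)=\{\|v\|<1\}.
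\]
By Theorem~\ref{bijection}, $M\mapsto K(M)$ is therefore a bijection from the complete translators with $|H|\ge H_0$ onto the open unit balls of nonzero seminorms. These are exactly the sets $K$ in the statement.

If the seminorm is not a norm, $K$ is a strip. The solution $u=-\log y$ has $\|v\|=|v_2|$, and all strips are linearly equivalent. So strips correspond to parabolic bowls, which are convex but not strictly convex.

If the seminorm is a norm, $K$ is bounded and $f$ is finite and continuous. By Dini's theorem, $u-r$ converges uniformly to $f$, so $u=u_f$. Then $M$ is strictly convex by Proposition~\ref{strict}. If $K$ is an ellipse, $f$ is constant for a suitable choice of $o$, and by uniqueness $M$ is a rotational bowl.

We have shown that every complete translator with $|H|\ge H_0$ is convex. Proposition~\ref{convexbound} gives the converse for translators other than vertical planes. Finally, a congruence between two of these surfaces preserves $\partial_h$, since their mean curvature vectors point upwards. It is therefore induced by an element of $GL(2,\R)$.
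\end{proof}

\begin{proof}[Proof of Corollary~\ref{BM}]
Let $\|\cdot\|$ and $\|\cdot\|'$ be norms, related to $f$ and $f'$ by \eqref{norm}. By the comparison principle,
\[
\sup_{\Hi}|u_f-u_{f'}|=\max_{\mathbb S^1}|f-f'|=2\max_{v\ne0}\Big|\log\frac{\|v\|}{\|v\|'}\Big| .
\]
Replace $\|\cdot\|'$ by its composition with $A\in GL(2,\R)$. The infimum of the right-hand side over the scalar multiples of $A$ is
\[
\log\Big(\max_{v\neq0}\frac{\|v\|}{\|Av\|'}\cdot\max_{v\neq0}\frac{\|Av\|'}{\|v\|}\Big),
\]
and the infimum of this quantity over $A$ is $\log d_{BM}$ by definition. Since $h=cu$, the first assertion follows. By John's theorem, the Banach--Mazur distance from a normed plane to the Euclidean plane is attained and is at most $\sqrt2$, with equality when the unit ball is a square. This gives the second assertion.
\end{proof}

\end{document}
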